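\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{A KPZ relation between time and space for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Hausdorff dimension of the image of a set of times under an
$\mathrm{SLE}_\kappa$ curve, parametrized by capacity, as an explicit function of the
Hausdorff dimension of the set. The formula holds for every $\kappa>0$ and every
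deterministic Borel set. It also holds for every random set in which membership of a time
is decided by the later increments of the driving function. This answers a question of
Beffara for these sets; for arbitrary random sets there is no such formula.
The relation has the quadratic KPZ form, and its proof builds on the argument of Benjamini
and Schramm for multiplicative cascades.
\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution encodes a random planar curve $\gamma$ by a one dimensional
Brownian motion $W$, the driving function. A feature of the curve is often easiest to
describe in terms of $W$. Such a description produces a set of times $A$, while the object
of geometric interest is the set of points $\gamma(A)$. For planar Brownian motion the
passage from times to points doubles the dimension. McKean~\cite{McK55} proved this for a
fixed set, and Kaufman~\cite{Kau69} for all sets at once. Beffara~\cite{Bef04} asked whether,
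for SLE and a possibly random set $A$, the dimension of $\gamma(A)$ can be recovered from that
of $A$. He worked out two examples, the boundary times and the cut times.

We show that the answer is yes if $A$ is deterministic and, more generally, if the event
$t\in A$ is decided by the increments of $W$ after time $t$. Define
$\Delta\in[0,\min(1,8/\kappa)]$ by
\begin{equation}\label{e.KPZ}
\dim A=\Delta+\frac\kappa8\,\Delta(1-\Delta)\,.
\end{equation}
Then almost surely
\begin{equation}\label{e.KPZ2}
\dim\gamma(A)=\Delta+\frac\kappa8\,\Delta(2-\Delta)\,.
\end{equation}
Equation~\eqref{e.KPZ} is the relation of Knizhnik, Polyakov and Zamolodchikov, in the form
it takes for Gaussian cascades on an interval~\cite{BS09}. Some hypothesis on $A$ is
necessary, since the conclusion fails for certain sets that are decided by the past.

Dimension formulas are available for other parametrizations of the curve. In the natural
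parametrization, with $\kappa<8$, dimensions are multiplied by $1+\kappa/8$. Zhan proved this
for a fixed set~\cite{Zha19} and recently for all sets at once~\cite{Zha26}. Gwynne, Holden
and Miller obtained KPZ formulas for parametrizations by quantum area and quantum
length~\cite{GHM20a,GHM20b}. In~\cite{GHM20b} they also treat, for $\kappa\ne4$, the image of
a fixed subset of $\R$ under the inverse Loewner map at a fixed time. These results do not
apply to capacity time, which is the clock of the driving function, because the change of
clock is irregular and depends on the curve. In capacity time, the case of an interval is the
theorem of Rohde and Schramm~\cite{RS05} and Beffara~\cite{Bef08}, and Johansson Viklund and
Lawler~\cite{JVL12} treated the sets of times at which the derivative at the tip has a given
growth rate. To our knowledge, the dimension of $\gamma(A)$ was not known even for a general
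deterministic $A$.

The main idea of the proof is taken from Benjamini and Schramm~\cite{BS09}. To bound the
dimension of a set in a cascade metric from below, they multiply a Frostman measure by the
cascade built from a power of the weights. In the energy of the new measure, the same power of
the random distance cancels one copy of the factor that two points share. Here the product of
weights is replaced by the derivative of a composition of conformal maps, and the cancellation
comes from Koebe's theorem. Two more ingredients are needed. For the upper bound, we estimate
the diameter of the image of an interval through a martingale with two marked points. For
random sets, we project Frostman measures onto the filtration of the reversed driving function.

The one point martingales that we use are due to Rohde and Schramm~\cite{RS05}.
Lawler~\cite{Law09} used them as weights on an interval of times to reprove Beffara's theorem,
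and this method was extended in~\cite{JVL12}. Friz and Tran~\cite{FT17} derived moment bounds
for the increments of $\gamma$ from them, in a restricted range of exponents. Martingales with
several marked points underlie the coupling of the reverse Loewner flow with the free
field~\cite{She16}.

Section~\ref{s.setup} fixes notation and states four background lemmas. The main theorem, some
examples and the proof are in Section~\ref{s.haus}. The lemmas, which are variants of standard
facts, are proved in the appendix.

\section{Setup}\label{s.setup}

Fix $\kappa>0$ and let $W/\sqrt\kappa$ be a standard Brownian motion. Let $g_t$ solve
$\partial_tg_t(z)=2/(g_t(z)-W_t)$ with $g_0(z)=z$ in the upper half plane $\HH$. For
$0\le s\le t$ put
$$
F_{s,t}(z):=g_s\bigl(g_t^{-1}(z+W_t)\bigr)-W_s\,.
$$
This is a conformal map of $\HH$ into $\HH$. It depends only on the increments of $W$ in
$[s,t]$, and $F_{q,t}=F_{q,s}\circ F_{s,t}$. For fixed $t$ and $z$, the process
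$Z_u:=F_{t-u,t}(z)$ follows the reverse Loewner flow
\begin{equation}\label{e.flow}
dZ_u=-\frac2{Z_u}\,du+\sqrt\kappa\,d\beta_u\,,\qquad Z_0=z\,,
\end{equation}
where $\beta_u:=(W_t-W_{t-u})/\sqrt\kappa$ is a standard Brownian motion. The drift moves
$\Re Z$ towards $0$ and increases $(\Im Z)^2$ at rate at most $4$. Hence
\begin{equation}\label{e.box}
|\Re F_{s,t}(z)|\le|\Re z|+\osc_{[s,t]}W,\qquad
\Im z\le\Im F_{s,t}(z)\le\sqrt{(\Im z)^2+4(t-s)}\,.
\end{equation}

For each $s$, almost surely the maps $F_{s,t}$ extend continuously to $\overline\HH$, and
$\gamma_s(t):=F_{s,t}(0)$ is continuous in $t\ge s$. This is proved in~\cite{RS05} for
$\kappa\ne8$ and in~\cite{LSW04} for $\kappa=8$. The $\mathrm{SLE}_\kappa$ curve is
$\gamma:=\gamma_0$. Each $\gamma_s(s+\cdot)$ has the law of $\gamma$, and
$\gamma_q(t)=F_{q,s}(\gamma_s(t))$ for $q\le s\le t$.

Write $W^t:=W_{t+\cdot}-W_t$, and let $\G_t$ be the completed $\sigma$-field generated by
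$W^t$. We say that a random set $A$ is \emph{determined by the future} if
\begin{equation}\label{e.future}
A=\{t>0:(t,W^t)\in\mathcal A\}
\end{equation}
for some deterministic Borel set $\mathcal A\subset(0,\infty)\times C[0,\infty)$. Deterministic
Borel sets have this form. A random measure is \emph{adapted} if, for every $t$, its
restriction to $[t,\infty)$ is $\G_t$-measurable. Dimension always means Hausdorff dimension,
with $\dim\emptyset=0$. Measurability is discussed at the start of the appendix.

The letters $c$ and $C$ denote positive constants. They may depend on $\kappa$ and on
parameters that have been fixed, but not on the times, points or scales under consideration.
For a conformal map $F$ of $\HH$ into $\HH$, put $\rho_F(w):=\Im w\,|F'(w)|$. We use the
following consequences of the Koebe and Schwarz--Pick theorems.
\begin{itemize}
\item[(K1)] If the hyperbolic distance between $w$ and $w'$ is bounded, then
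$\rho_F(w')\le C\rho_F(w)$, $|F(w')-F(w)|\le C\rho_F(w)$ and $|F(w')|\le C|F(w)|$.
\item[(K2)] If this distance is at least $1/2$, then $|F(w')-F(w)|\ge c\,\rho_F(w)$.
\item[(K3)] $\rho_F(w)\le C\dist\bigl(F(w),\partial F(\HH)\bigr)$.
\end{itemize}

Set $r_0:=\min(1,8/\kappa)$ and
$$
\phi(r):=r+\frac\kappa8r(1-r),\qquad
\lambda(r):=r+\frac\kappa8r(2-r),\qquad
\zeta(r):=r-\frac\kappa8r^2.
$$
Note that $\lambda+\zeta=2\phi$. When $r$ is fixed we omit it from the notation.

\begin{lemma}\label{l.mart}
Fix $t>0$, real numbers $r,\tilde r$ and distinct points $z,\tilde z\in\HH$. Write
$Z=F_{s,t}(z)$ and $\tilde Z=F_{s,t}(\tilde z)$. As $s$ decreases from $t$ to $0$, the processes
$$
M^r_{s,t}(z):=\Bigl|\frac Zz\Bigr|^r\,|F_{s,t}'(z)|^{\lambda(r)}
\Bigl(\frac{\Im Z}{\Im z}\Bigr)^{-\kappa r^2/8}
$$
and
\begin{equation}\label{e.two}
M^r_{s,t}(z)\,M^{\tilde r}_{s,t}(\tilde z)\,
\biggl|\frac{(Z-\tilde Z)(\overline Z-\tilde Z)}{(z-\tilde z)(\overline z-\tilde z)}
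\biggr|^{-\kappa r\tilde r/4}
\end{equation}
are martingales of mean $1$ with respect to $\G_s$.
\end{lemma}

The next lemma provides the weights that take the place of the cascade.

\begin{lemma}\label{l.weight}
Fix $r\in(0,r_0)$, $\eta>0$ and $T>1$. Let $\mathcal E(t,y)$ be the event that
$$
|F_{0,t}(iy)|\le K\qquad\text{and}\qquad
\Im F_{s,t}(iy)\ge(t-s)^{1/2+\eta}/K\quad\text{for all }s\in[0,t]\,,
$$
and let $m(t,y):=y^{-\zeta}|F_{0,t}'(iy)|^\lambda\,\one_{\mathcal E(t,y)}$. If $K$ is a large
enough constant, then $c\le\E[m(t,y)]\le C$ for all $t\in[1/T,T]$ and $y\in(0,1]$.
\end{lemma}

\begin{lemma}\label{l.tip}
Almost surely, for all dyadic rationals $0\le q\le t$ and all $y>0$,
$$
|F_{q,t}(iy)-\gamma_q(t)|\le C\diam\gamma_q[t,t+4y^2]\,.
$$
\end{lemma}

\begin{lemma}\label{l.proj}
Let $A$ be determined by the future and let $d>0$. Let $\mu$ be a random measure, not
necessarily adapted, which is carried by $A\cap[1/T,T)$ and satisfies
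$$
\E\bigl[\mu[s,t)\bigm|\G_t\bigr]\le C\,(t-s)^d\qquad\text{for all }0\le s<t\le T.
$$
Then there is an adapted measure $\nu$, carried by $A\cap[1/T,T)$, such that almost surely
$\nu\ne0$ on the event $\mu\ne0$, and $\iint|s-t|^{-d'}d\nu(s)\,d\nu(t)<\infty$ for all $d'<d$.
\end{lemma}

\section{Hausdorff dimension}\label{s.haus}

\begin{theorem}\label{t.main}
Let $\kappa>0$, and let $A$ be determined by the future. Then almost surely
$\dim\gamma(A)=\Psi_\kappa(\dim A)$, where
\begin{equation}\label{e.Psi}
\Psi_\kappa(d):=d+\frac{8+\kappa-\sqrt{(8+\kappa)^2-32\,\kappa\,d}}{16}\,.
\end{equation}
\end{theorem}

The dimension of $A$ is allowed to be random. For an interval we get
$\Psi_\kappa(1)=\min(1+\kappa/8,2)$, the dimension of the curve. The set
$\{t\in(0,1):W_t=W_1\}$ has dimension $1/2$, so its image has dimension
$$
1+\frac{\kappa-\sqrt{64+\kappa^2}}{16}\,.
$$
For $a\in[0,1]$, the set of times at which
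$$
\limsup_{h\downarrow0}\frac{|W_{t+h}-W_t|}{\sqrt{2\kappa h\log(1/h)}}\ge a
$$
is determined by the future and has dimension $1-a^2$ by~\cite{OT74}. Its image therefore has
dimension $\Psi_\kappa(1-a^2)$.

Beffara's two examples give a check on the formula. They consist of times $t$ at which the
curve driven by $W^t$ avoids one, or both, of the real half lines. He found dimension
$(4+\kappa)/(2\kappa)$ for the boundary times when $\kappa>4$, and $(8-\kappa)/4$ for the cut
times when $4<\kappa<8$. We have
$$
\Psi_\kappa\Bigl(\frac{4+\kappa}{2\kappa}\Bigr)=1+\frac2\kappa\,,\qquad
\Psi_\kappa\Bigl(\frac{8-\kappa}4\Bigr)=3-\frac{3\kappa}8\,.
$$
These are the known dimensions of the outer boundary and of the set of cut
points~\cite{MW17}.

For comparison, consider the times at which $|F_{0,t}'(iy)|=y^{4/(4+\kappa)+o(1)}$ as
$y\downarrow0$. This condition concerns the past. By~\cite{JVL12}, these times form a set of
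dimension $1$ whose image has dimension $1+\kappa/(8+\kappa)<\Psi_\kappa(1)$. So no formula
can cover all random sets.

\medskip

We turn to the proof, and begin by matching~\eqref{e.Psi} with~\eqref{e.KPZ}
and~\eqref{e.KPZ2}.

\begin{lemma}\label{l.phi}
The functions $\phi$ and $\lambda$ are strictly increasing on $[0,r_0]$. The function $\phi$
maps $[0,r_0]$ onto $[0,1]$, and $\lambda=\Psi_\kappa\circ\phi$ on $[0,r_0]$.
\end{lemma}

\begin{proof}
The roots of $\phi(r)=1$ are $1$ and $8/\kappa$. Hence $\phi$ increases up to their average
$1/2+4/\kappa$, which is at least $r_0$. It remains to solve the quadratic equation
$\phi(r)=d$ and to use $\lambda=\phi+\kappa r/8$.
\end{proof}

The next lemma says that the power $\lambda$ of a length in space corresponds to the power
$\phi$ of a length in time. It needs a localization. Fix $\alpha\in(0,1/2)$ and $T,K>1$. Let
$\Omega_K$ be the event that $|W_u-W_v|\le K|u-v|^\alpha$ for all $u,v\in[0,T]$. On $\Omega_K$
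define
$$
B_K:=\Bigl\{v\in[0,T]:\inf_{y>0}|F_{0,v}(iy)|\ge1/K\Bigr\},
$$
and off $\Omega_K$ let $B_K:=\emptyset$. Almost surely, every $v\in[0,T]$ with $\gamma(v)\ne0$
lies in $B_K$ for large $K$.

\begin{lemma}\label{l.interval}
Let $r\in(0,r_0)$ and $0\le s<t\le T$. There is a random variable $R$, depending only on
$W|_{[0,t]}$, such that almost surely $\diam\gamma(B_K\cap[s,t])\le R$, and
$$
\E[R^\lambda]\le C\,(t-s)^{2\alpha\phi}.
$$
\end{lemma}

\begin{proof}
Put $F:=F_{0,s}$, $\rho:=\rho_F$ and
$$
y:=K(t-s)^\alpha+2\sqrt{t-s}\,,\qquad w_*:=2iy\,,\qquad\rho_*:=\rho(w_*)\,.
$$
On $\Omega_K$, the curve $\gamma_s[s,t]$ lies in $[-y,y]\times[0,y]$ by~\eqref{e.box}. If
$v\in B_K\cap[s,t]$, then $F_{s,v}(iy)$ lies in $[-y,y]\times[y,2y]$, and its image under $F$
has modulus at least $1/K$. By (K1), $|F(w_*)|\ge2c_0$ for a constant $c_0>0$. Thus
$B_K\cap[s,t]$ is empty outside the event
$$
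\mathcal D:=\Bigl\{|F(w_*)|\ge2c_0,\ \ \sup_{[0,s]}|W|\le KT\Bigr\}.
$$
On $\mathcal D$ we have $|F|\le C$ on $[-y,y]\times[0,2y]$, again by~\eqref{e.box}. In
particular $M^r_{0,s}(w_*)\ge c\,y^{-\zeta}|F'(w_*)|^\lambda$ on $\mathcal D$, and so
\begin{equation}\label{e.top}
\E[\rho_*^\lambda\,\one_{\mathcal D}]\le C\,y^{2\phi}.
\end{equation}

For integers $j\ge0$ and $|k|\le2^j$, let $w_{j,k}:=2^{-j}y\,(k+i)$. Call $w_{j,k}$
\emph{close} if $\gamma_s[s,t]$ meets the closed disk of radius $2^{1-j}y$ about
$\Re w_{j,k}$. Call it \emph{active} if it is close and $|F(w_{j,k})|\ge c_0$. Let $\rho_j$ be
the maximum of $\rho(w_{j,k})$ over the active points of level $j$, or $0$ if there are none.
Put $\Sigma:=\rho_*+\sum_j\rho_j$.

Suppose that $\Omega_K\cap\mathcal D$ holds, and let $z\in\gamma_s[s,t]$. Form a chain that
starts at $w_*$ and then visits, for each $j$ with $2^{-j}y\ge\Im z$, a point $w_{j,k}$ whose
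real part is nearest to $\Re z$. If $\Im z>0$, end the chain at $z$; otherwise the chain
converges to $z$. The points $w_{j,k}$ in the chain are close, and consecutive points are at
bounded hyperbolic distance. These points are active until the image of the chain first
leaves the disk of radius $c_0$ about $F(w_*)$. So (K1) gives
$\min\bigl(|F(z)-F(w_*)|,c_0\bigr)\le C\Sigma$. Since $F$ is bounded,
$|F(z)-F(w_*)|\le C\Sigma$. We may therefore take $R:=C\,\Sigma\,\one_{\mathcal D}$.

To estimate $\rho_j$ we use a larger exponent. Let
$$
\psi(r'):=\lambda(r')-\frac\kappa8r'^2=\Bigl(1+\frac\kappa4\Bigr)r'-\frac\kappa4r'^2.
$$
The roots of $\psi=1$ are $1$ and $4/\kappa$. If $\kappa\ne4$, choose $r'>r$ strictly between
them, so that $\psi(r')>1$. If $\kappa=4$, take $r'=1$. In both cases
$\lambda':=\lambda(r')>\lambda$, since $\lambda(\cdot)$ increases on $[0,1+4/\kappa]$. Put
$b:=r'-r$.

Fix $w=w_{j,k}$. Let $N$ be the martingale~\eqref{e.two} for the map $F$, with exponent $r'$
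at $w$ and exponent $-b$ at $w_*$. Write $Z=F(w)$, $Z_*=F(w_*)$ and
$\ell:=|\overline Z-Z_*|$. We bound $N$ from below on the event
$\mathcal D\cap\{|Z|\ge c_0\}$. The numbers $|w|$, $|w-w_*|$ and $|\overline w-w_*|$ are at most
$Cy$. We have $|Z_*|\le C$, and $|Z-Z_*|\ge c\,y|F'(w_*)|$ by (K2). Also, $\Im Z$ and $\Im Z_*$
are at most $\ell$. Hence
\begin{multline*}
N\ge c\,y^{-r'}|F'(w)|^{\lambda'}\Bigl(\frac\ell{2^{-j}y}\Bigr)^{-\kappa r'^2/8}\\
\times y^{b}\,|F'(w_*)|^{\lambda(-b)}\Bigl(\frac\ell y\Bigr)^{-\kappa b^2/8}
\Bigl(|F'(w_*)|\,\frac\ell y\Bigr)^{\kappa r'b/4}.
\end{multline*}
The powers of $\ell/y$ add up to $-\kappa r^2/8$, and $\ell\le C$. Moreover,
$\lambda(-b)+\kappa r'b/4=\lambda-\lambda'$. Therefore
$$
N\ge c\,y^{-\zeta}\,2^{-j\kappa r'^2/8}\,|F'(w)|^{\lambda'}|F'(w_*)|^{\lambda-\lambda'}.
$$
Since $\E[N]=1$, this gives
\begin{equation}\label{e.mixed}
\E\bigl[\rho(w)^{\lambda'}\rho_*^{\lambda-\lambda'}\,
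\one_{\mathcal D}\,\one_{\{|F(w)|\ge c_0\}}\bigr]\le C\,y^{2\phi}\,2^{-j\psi(r')}.
\end{equation}

Whether $w_{j,k}$ is close is independent of $W|_{[0,s]}$. The expected number of close points
of level $j$ is at most $2^{j+1}+1$. For $\kappa=4$ it is at most $C(j+1)$, because
$\mathrm{SLE}_4$ meets the disk of radius $\epsilon|x|$ about $x\in\R\setminus\{0\}$ with
probability at most $C\epsilon$, by~\cite{AK08}. Summing~\eqref{e.mixed} over $k$, we find in
all cases that
$$
\E\bigl[\rho_j^{\lambda'}\rho_*^{\lambda-\lambda'}\one_{\mathcal D}\bigr]
\le C\,y^{2\phi}\,2^{-cj}.
$$
H\"older's inequality and~\eqref{e.top} now yield, for some $\epsilon>0$,
$$
\E[\rho_j^\lambda\one_{\mathcal D}]
\le\E\bigl[\rho_j^{\lambda'}\rho_*^{\lambda-\lambda'}\one_{\mathcal D}\bigr]^{\lambda/\lambda'}
\,\E[\rho_*^\lambda\one_{\mathcal D}]^{1-\lambda/\lambda'}
\le C\,y^{2\phi}\,2^{-2\epsilon j}.
$$
Finally, $\Sigma^\lambda\le C\rho_*^\lambda+C\sum_j2^{\epsilon j}\rho_j^\lambda$ and
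$y\le C(t-s)^\alpha$.
\end{proof}

\begin{theorem}\label{t.upper}
Let $A$ be determined by the future and let $r\in(0,r_0)$. Almost surely, if
$\dim\gamma(A)>\lambda(r)$ then $\dim A\ge\phi(r)$.
\end{theorem}

For a deterministic $A$ one can simply sum Lemma~\ref{l.interval} over a cover. A good cover of
a random set need not be independent of the past, so we work with measures instead.

\begin{proof}
Fix $\alpha\in(0,1/2)$. If $\dim\gamma(A)>\lambda$, then for some integers $T$ and $K$ the set
$S:=A\cap B_K\cap[1/T,T)$ satisfies $\dim\gamma(S)>\lambda$. Fix $T$ and $K$. On the event
$\dim\gamma(S)>\lambda$, Frostman's lemma provides a nonzero measure on $\gamma(S)$ which gives
every Borel set $V$ mass at most $(\diam V)^\lambda$. Lift it to a measure $\mu$ on $S$. Off
this event let $\mu:=0$.

With $R$ as in Lemma~\ref{l.interval}, we have $\mu[s,t)\le R^\lambda$, and $R$ is independent
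of $\G_t$. Therefore
$$
\E\bigl[\mu[s,t)\bigm|\G_t\bigr]\le C\,(t-s)^{2\alpha\phi}.
$$
By Lemma~\ref{l.proj} and the energy criterion for dimension, $\dim A\ge2\alpha\phi$ almost
surely on the event $\mu\ne0$. Take the union over $T$ and $K$, and let $\alpha\uparrow1/2$
along a sequence.
\end{proof}

\begin{theorem}\label{t.lower}
Let $A$ be determined by the future and let $r\in(0,r_0)$. Almost surely, if
$\dim A>\phi(r)$ then $\dim\gamma(A)\ge\lambda(r)$.
\end{theorem}

\begin{proof}
Let $A^\circ$ be the set of $t\in A$ such that $\gamma_q(t)\in\HH$ for every dyadic rational
$q\in[0,t)$. We first prove that
\begin{equation}\label{e.pos}
\P\bigl[\dim A>\phi(r)\bigr]>0\quad\Longrightarrow\quad
\P\bigl[\dim\gamma(A^\circ)\ge\lambda(r)\bigr]>0\,.
\end{equation}

\emph{The initial measure.}
Choose a power of two $T$ and numbers $\eta>0$ and $d_1>d>(1+2\eta)\phi$ such that
$\dim\bigl(A\cap[1/T,T)\bigr)>d_1$ with positive probability. On this event, take a nonzero
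measure on $A\cap[1/T,T)$ which gives each interval $I$ mass at most $|I|^{d_1}$. Off this
event take the zero measure. Lemma~\ref{l.proj} yields an adapted measure $\nu$ on
$A\cap[1/T,T)$ which has finite $d$-energy and is nonzero with positive probability.

We restrict $\nu$ twice. First, restrict it to the set of $t$ for which
$\int_{(t,T)}(v-t)^{-d}\,d\nu(v)\le L$. If the constant $L$ is large, the restriction is still
nonzero with positive probability. Since $\nu$ has no atoms, the restriction satisfies
\begin{equation}\label{e.frost}
\nu(I)\le L\,|I|^d\qquad\text{for every interval }I.
\end{equation}
Next, the finite measure $\E\int\one_{\{(t,W^t)\in\,\cdot\,\}}\,d\nu(t)$ is carried by the set
$\mathcal A$ in~\eqref{e.future}. It therefore charges some compact set
$\mathcal A_0\subset\mathcal A$. Restrict $\nu$ to $A_0:=\{t:(t,W^t)\in\mathcal A_0\}$. This is
a compact subset of $A$, because $t\mapsto W^t$ is continuous. Both restrictions keep $\nu$
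adapted, and the expected total mass $\E\|\nu\|$ remains positive.

\emph{The weighted measures.}
For large $n$ put $y:=2^{-n}$. Let $D_n$ be the set of multiples of $y^2$ in $[1/T,T)$. For
$t\in D_n$ write
$$
\nu_t:=\nu[t,t+y^2),\qquad m_t:=m(t,y),\qquad z_t:=F_{0,t}(iy),\qquad
\epsilon_t:=y\,|F_{0,t}'(iy)|\,,
$$
where $m$ is the weight of Lemma~\ref{l.weight}. Define a measure in the plane by
$$
\mu_n:=\sum_{t\in D_n}\nu_t\,m_t\,\delta_{z_t}\,.
$$
The mass $\nu_t$ is $\G_t$-measurable and $m_t$ is independent of $\G_t$. Hence
\begin{equation}\label{e.first}
\E\|\mu_n\|\ge c\,.
\end{equation}
As in~\cite{BS09}, we use a truncated distance and the corresponding energy,
$$
\varrho_n(s,t):=\max\bigl(|z_s-z_t|,\epsilon_s,\epsilon_t\bigr),\qquad
\mathcal I_n:=\sum_{s,t\in D_n}\frac{\nu_s\,m_s\,\nu_t\,m_t}{\varrho_n(s,t)^\lambda}\,.
$$

\emph{The energy.}
Let $s<t$ be in $D_n$, and put $F:=F_{0,s}$ and $w:=F_{s,t}(iy)$. Then $z_s=F(iy)$ and
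$z_t=F(w)$. We claim that
$$
\varrho_n(s,t)\ge c\,\Im w\,|F'(w)|\,.
$$
If the hyperbolic distance between $w$ and $iy$ is at least $1/2$, this follows from (K2).
Otherwise it follows from (K1) and the bound $\varrho_n(s,t)\ge\epsilon_s$.

By the chain rule, $F_{0,t}'(iy)=F'(w)\,F_{s,t}'(iy)$. So when we divide $m_t$ by
$\varrho_n(s,t)^\lambda$, the factor $|F'(w)|^\lambda$ cancels. Write
$M_{s,t}:=M^r_{s,t}(iy)$, and note that
$M_{s,t}\ge(\Im w/y)^\zeta\,|F_{s,t}'(iy)|^\lambda$. Using the definition of
$\mathcal E(t,y)$, we get
\begin{equation}\label{e.cancel}
\frac{m_t}{\varrho_n(s,t)^\lambda}
\le C\,M_{s,t}\,(\Im w)^{-2\phi}\,\one_{\mathcal E(t,y)}
\le C\,M_{s,t}\,(t-s)^{-(1+2\eta)\phi}.
\end{equation}
The right hand side no longer involves the driving function before time $s$. The product
$\nu_s\nu_tM_{s,t}$ is $\G_s$-measurable, and $m_s$ is independent of $\G_s$. Thus
Lemmas~\ref{l.weight} and~\ref{l.mart} give
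$$
\E[\nu_s\,\nu_t\,m_s\,M_{s,t}]\le C\,\E[\nu_s\,\nu_t\,M_{s,t}]=C\,\E[\nu_s\,\nu_t\,M_{0,t}]\,.
$$
Since $d>(1+2\eta)\phi$, the bound~\eqref{e.frost} implies that
$\sum_{s<t}\nu_s\,(t-s)^{-(1+2\eta)\phi}\le C$. Therefore
$$
\sum_{s<t}\E\Bigl[\frac{\nu_s\,m_s\,\nu_t\,m_t}{\varrho_n(s,t)^\lambda}\Bigr]
\le C\,\E[\nu_t\,M_{0,t}]=C\,\E[\nu_t]
$$
for each $t\in D_n$. On the diagonal, $m_t\,\varrho_n(t,t)^{-\lambda}\le y^{-2\phi}$ and
$\nu_t\le L\,y^{2d}$. So the term with $s=t$ also has expectation at most $C\,\E[\nu_t]$.
Summing over $t$, we conclude that
\begin{equation}\label{e.energy}
\E[\mathcal I_n]\le C\,.
\end{equation}

\emph{The limit.}
If $m_t>0$, then $|z_t|\le K$, and $\epsilon_t\le C$ by (K3). Hence
$\|\mu_n\|^2\le C\,\mathcal I_n$. By~\eqref{e.first}, \eqref{e.energy} and the inequalities of
Paley--Zygmund and Markov, there are constants such that
$$
\P\bigl[\|\mu_n\|\ge c,\ \mathcal I_n\le C\bigr]\ge c
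$$
for all large $n$. With positive probability, this event occurs for infinitely many $n$. In
that case let $\mu_\infty\ne0$ be a weak limit of $\mu_n$ along a subsequence of such $n$.

By Lemma~\ref{l.tip} and (K3), both $|z_t-\gamma(t)|$ and $\epsilon_t$ tend to $0$ as
$n\to\infty$, uniformly over $t\in D_n$. It follows that
$$
\iint\frac{d\mu_\infty(z)\,d\mu_\infty(z')}{(|z-z'|+\epsilon)^\lambda}\le C
\qquad\text{for every }\epsilon>0\,.
$$
So $\mu_\infty$ has finite $\lambda$-energy.

Every point $z$ in the support of $\mu_\infty$ is a limit, along a subsequence, of points
$z_{t_n}$ with $t_n\in D_n$ and $\nu_{t_n}m_{t_n}>0$. We may assume that $t_n\to t$. Then
$t\in A_0$ and $z=\gamma(t)$. For dyadic $q<t$, Lemma~\ref{l.tip} and the definition of
$\mathcal E(t_n,2^{-n})$ give
$$
\Im\gamma_q(t)=\lim\Im F_{q,t_n}(i2^{-n})\ge(t-q)^{1/2+\eta}/K>0\,.
$$
Thus $\mu_\infty$ is supported in $\gamma(A^\circ)$. This proves~\eqref{e.pos}.

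\emph{Probability one.}
For dyadic $q\ge0$, let $d_q:=\dim\gamma\bigl(A^\circ\cap(q,\infty)\bigr)$. The maps $F_{q',q}$
send $\HH$ into $\HH$. So, to decide whether a time $t>q$ belongs to $A^\circ$, it suffices to
test $\gamma_{q'}(t)\in\HH$ for dyadic $q'\in[q,t)$. The set $A^\circ\cap(q,\infty)$ is
therefore a function of $W^q$. Its image under $\gamma_q$ lies in $\HH$, where $F_{0,q}$
preserves dimension. Hence $d_q$ is $\G_q$-measurable, and
$$
A_1:=\{t\in A:d_q<\lambda(r)\text{ for all dyadic }q>t\}
$$
agrees almost surely with a set that is determined by the future.

Apart from at most one point, $A_1^\circ$ is covered by the sets $A^\circ\cap(q,\infty)$ for
which $d_q<\lambda(r)$. So $\dim\gamma(A_1^\circ)\le\lambda(r)$. Applying~\eqref{e.pos} to
$A_1$, with a sequence of exponents decreasing to $r$, we find that $\dim A_1\le\phi(r)$ almost
surely. On the event $\dim\gamma(A)<\lambda(r)$ we have $A_1=A$, and the theorem follows.
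\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Almost surely, the conclusions of Theorems~\ref{t.upper} and~\ref{t.lower} hold for all
rational $r\in(0,r_0)$. By Lemma~\ref{l.phi}, this gives
$\dim\gamma(A)\ge\Psi_\kappa(\dim A)$, with equality if $\dim A<1$. If $\dim A=1$, we use the
upper bound $\dim\gamma[0,\infty)\le\min(1+\kappa/8,2)$ of~\cite{RS05}.
\end{proof}

\appendix
\section{Some background on the reverse flow and on random measures}

Frostman's lemma states that a set of dimension greater than $d$ carries a nonzero measure
which gives each Borel set $V$ mass at most $(\diam V)^d$. It holds for analytic sets
\cite[Appendix~B]{BP17}, and hence for the continuous images of Borel sets used above. A
measure on such an image can be lifted through a universally measurable section. In each of
our applications, the pairs consisting of a driving function and an admissible measure form a
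Borel set. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec95} thus lets us choose the
measure as a universally measurable function of $W$. The projections of these Borel sets are
analytic, so the dimensions that we consider are universally measurable as well.

\begin{proof}[Proof of Lemma~\ref{l.mart}]
Let $u=t-s$, and let $Z'$ denote the derivative of $Z$ in $z$. By~\eqref{e.flow},
$$
d\log Z'=\frac2{Z^2}\,du\,,\qquad
d\log Z=-\frac{2+\kappa/2}{Z^2}\,du+\frac{\sqrt\kappa}Z\,d\beta\,.
$$
Hence
$$
L_u(z):=\sqrt\kappa\int_0^u\Re\frac1Z\,d\beta
=\log\Bigl|\frac Zz\Bigr|+\Bigl(1+\frac\kappa4\Bigr)\log|Z'|\,.
$$
We also have $d\log(Z-\tilde Z)=2\,du/(Z\tilde Z)$, and likewise with $\overline Z$ in place of
$Z$. Since $2\Re a\,\Re b=\Re(ab)+\Re(\overline a\,b)$, it follows that
$$
\langle L(z),L(\tilde z)\rangle=\frac\kappa4\log
\biggl|\frac{(Z-\tilde Z)(\overline Z-\tilde Z)}{(z-\tilde z)(\overline z-\tilde z)}\biggr|\,,
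\qquad
\langle L(z)\rangle=\frac\kappa4\log\Bigl(|Z'|\,\frac{\Im Z}{\Im z}\Bigr).
$$
The two processes in the lemma are therefore the stochastic exponentials of $rL(z)$ and of
$rL(z)+\tilde rL(\tilde z)$. They are true martingales because $|1/Z|\le1/\Im z$ and
$|1/\tilde Z|\le1/\Im\tilde z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.weight}]
We use the time change of~\cite{Law09}. Let $\P^*$ be $\P$ weighted by $M^r_{0,t}(iy)$. On
$\mathcal E(t,y)$, the ratio of $m(t,y)$ to $M^r_{0,t}(iy)$ is bounded above and below by
constants that depend on $K$. So it suffices to find $K$ with $\P^*[\mathcal E(t,y)]\ge1/2$.

Write $F_{t-u,t}(iy)=Z_u=X_u+iY_u$. By Girsanov's theorem, under $\P^*$,
$$
dX=(\kappa r-2)\,\frac X{|Z|^2}\,du+\sqrt\kappa\,d\beta^*,\qquad dY=\frac{2Y}{|Z|^2}\,du\,,
$$
where $\beta^*$ is a Brownian motion. We continue the solution for all $u\ge0$. The drift of
$|Z|^2$ is bounded, so $\E^*|Z_t|^2\le C$.

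Change time by $d\sigma=du/|Z|^2$, and define $\xi$ by $\sinh\xi=X/Y$. Then $Y=ye^{2\sigma}$,
$|Z|=Y\cosh\xi$, $\xi_0=0$ and
$$
d\xi=-\kappa\Bigl(\frac12+\frac4\kappa-r\Bigr)\tanh\xi\,d\sigma+\sqrt\kappa\,dB_\sigma
$$
for a Brownian motion $B$. The number in parentheses is positive, since $r<r_0$. For a small
enough $p\in(0,1)$, It\^o's formula shows that the drift of $\cosh^p\xi$ is at most
$C-c\cosh^p\xi$. Thus $\sup_\sigma\E^*[\cosh^p\xi_\sigma]<\infty$. As $\xi$ has bounded drift,
the supremum of $\cosh^p\xi$ over any interval of length at most $1$ has bounded expectation
too.

For $h\ge y$, the process $Y$ reaches $h$ at time
$$
U_h=\int_0^{\sigma_h}y^2e^{4\sigma}\cosh^2\xi_\sigma\,d\sigma\,,\qquad
\sigma_h:=\tfrac12\log(h/y)\,.
$$
Split the integral into unit intervals, counted backwards from $\sigma_h$. This gives
$\E^*[U_h^{p/2}]\le C\sum_{j\ge0}(he^{-2j})^p\le Ch^p$. Hence
$$
\P^*[Y_u<h]\le C\,(h/\sqrt u)^p
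$$
for all $u,h>0$; for $h\le y$ the event is empty. Apply this with $u=2^{-j}t$ and
$h=(2u)^{1/2+\eta}/K$, and sum over $j\ge1$. Since $Y$ is increasing, we obtain
$\P^*[\mathcal E(t,y)]\ge1-CK^{-p}-CK^{-2}$, with $C$ independent of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.tip}]
We may take $q=0$. The curve $\gamma_t[t,t+4y^2]$ starts at $0$ and generates a hull of half
plane capacity $8y^2$. It therefore leaves the disk of radius $2y$ about $0$. With probability
at least $c$, two independent Brownian motions started at $iy$ exit $\HH$ on opposite sides of
$0$ without leaving this disk. In that case one of them meets the curve. So a Brownian motion
started at $iy$ and stopped on $\R$ meets the curve with probability at least $c/2$.

By conformal invariance, a Brownian motion started at $z:=F_{0,t}(iy)$ and stopped on
$\partial F_{0,t}(\HH)$ meets $\Gamma:=\gamma[t,t+4y^2]$ with probability at least $c/2$. The
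set $\R\cup\gamma[0,t]$ is connected and unbounded, contains $\gamma(t)$, and is disjoint from
$F_{0,t}(\HH)$. Beurling's estimate therefore bounds the same probability by
$C\bigl(\diam\Gamma/|z-\gamma(t)|\bigr)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.proj}]
Let $t$ run backwards from $T$ to $0$. The filtration $\G_t$ is then generated by a Brownian
motion and an independent initial $\sigma$-field, and it satisfies the usual conditions. The
process $(t,W^t)$ is continuous and adapted, so $\one_A$ is predictable. Let $\nu$ be the dual
predictable projection of $\mu$; see \cite[Chapter~VI]{DM82}. This is the random measure for
which $\nu[t,T)$ is predictable and
\begin{equation}\label{e.dual}
\E\int H\,d\nu=\E\int H\,d\mu
\end{equation}
for all predictable $H\ge0$. In particular $\nu$ is adapted.

Taking for $H$ the indicator of the complement of $A\cap[1/T,T)$ shows that $\nu$ is carried by
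this set. Next take $H_t=\one_{\{\nu[t,T)=0\}}$. The left side of~\eqref{e.dual} vanishes, so
$\mu=0$ almost surely on the event $\nu=0$. Finally, taking $H=\one_V\one_{[s,t)}$ with
$V\in\G_t$ gives $\E\bigl[\nu[s,t)\bigm|\G_t\bigr]\le C(t-s)^d$.

Fix an interval $J=[s,t)$. We have
$$
\nu(J)^2\le2\int_J\nu[s,v]\,d\nu(v)\,.
$$
Since $\nu$ is predictable, the integrand may be replaced by its predictable projection when
we take expectations. This projection is the left limit, in reversed time, of the
supermartingale $\E\bigl[\nu[s,v)\bigm|\G_v\bigr]$, which is bounded by $C|J|^d$. Hence
$$
\E[\nu(J)^2]\le C\,|J|^d\,\E[\nu(J)]\,.
$$
Partition $[0,T)$ into $2^n$ equal intervals and sum over them. The expected
$\nu\times\nu$ measure of $\{|s-t|\le2^{-n}T\}$ is then at most $C\,2^{-nd}$. So the
$d'$-energy of $\nu$ has finite expectation for every $d'<d$.
\end{proof}

\end{document}
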